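\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Metric reversal and vanishing cosmological constant: A realization valid to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A realization of metric reversal is given in which an extra dimensional reflection changes the sign of the 4-dimensional metric and of the volume element, while the extra dimensions stay spacelike. The cosmological term of the reduced action then cancels at every order in the curvature. The conclusion extends to solutions: if the 4-dimensional metric changes sign and the curvature stays bounded, a maximally symmetric vacuum is flat whatever its sources are, wall tensions and Casimir energy included. In 5-dimensional unimodular gravity with a periodic scalar such a vacuum exists without any relation among the couplings, and its Newton constant is finite. It persists to all orders in local corrections. With a second multiplier field it also survives corrections that break the symmetry on the wall. The relation to the antipodal symmetry of Linde is discussed.
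\end{abstract}

\maketitle

Reversal of the sign of the line element has been proposed \cite{Erdem1,Nobbenhuis,tHooft} as a reason for the smallness of the cosmological constant \cite{Weinberg}. Erdem \cite{Erdem2} realized it through two reflections in a space of at least eight dimensions. These remove from the Einstein-Hilbert action both the bulk cosmological constant and the extra dimensional curvature scalar. The background in \cite{Erdem2} is prescribed rather than derived from field equations, and Duff and Kalkkinen \cite{Duff} observed that a cosmological constant can return when a reversal invariant theory is compactified. Zero point energies were later treated in an $R^2$ model \cite{Erdem3}. Most recently the symmetry was combined with unimodular gravity in order to remove the integration constant of that theory \cite{Erdem4}; there an $R^2$ term brings the constant back. Among other approaches, sequestering removes matter and graviton loops but leaves a residual constant set by fluxes \cite{Kaloper}. The extra dimensional constraint of Khoury, Muntz and Padilla \cite{Khoury} selects flat vacua, but it uses a preferred foliation and does not remove Casimir energy. In this paper we give a realization that needs one reflection and one extra dimension. We show that it cancels the cosmological term at all orders in the curvature, and that it forces a vacuum of bounded curvature to be flat independently of the dynamics. We then show that such a vacuum solves the 5-dimensional field equations without tuning of couplings, exactly in the two-derivative theory and order by order in its local corrections. The idea of joining metric reversal to unimodular gravity is taken from \cite{Erdem4}. A bulk cosmological constant that is a constant of integration was used for brane worlds in \cite{Flanagan}.

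We first recall the mechanism of \cite{Erdem2} and locate its limit. The metric is divided into a 4-dimensional block and internal blocks of even dimensions $d_i$, with curvature scalars $R_4$ and $R_{(i)}$. Each transformation reverses some of the blocks. A reversed block of dimension $d$ has its curvature scalar multiplied by $-1$, and it multiplies the volume element $dV$ by $(-1)^{d/2}$. Take two internal blocks with $d_i=2$ mod $4$, and reverse each in turn together with the 4-dimensional block. Then $R_4\,dV$ is invariant, while $dV$, $R_{(1)}dV$ and $R_{(2)}dV$ are not. However, the same rules show that
\begin{equation}
dV\,\prod_i R_{(i)}^{\,d_i/2}
\label{obstruction}
\end{equation}
is invariant under the reversal of any block, however many blocks there are. This term occurs in the expansion of a power of $R$, and in eight dimensions it occurs already in $R^2$. For a product of round spheres it is a nonzero 4-dimensional cosmological term. A 3-brane tension is invariant as well. An all-orders cancellation therefore needs a different rule for the volume element.

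We now introduce a reflection that reverses the volume element without reversing the internal metric. Consider
\begin{equation}
ds^2=G_{MN}dx^Mdx^N=\Omega(y)\,g_{\mu\nu}(x)\,dx^\mu dx^\nu+h_{ab}(y)\,dy^ady^b ,
\label{metric}
\end{equation}
where $g_{\mu\nu}$ has signature $(-+++)$. The internal space is connected and $\Omega$ is continuous on it. Where $\Omega\neq0$, the functions $\Omega$ and $h_{ab}$ are smooth and $h_{ab}$ is positive definite. Nothing is assumed about $h_{ab}$ on the zeros of $\Omega$. We call the regions $\Omega>0$ and $\Omega<0$ the two sheets. The reflection $\sigma$ of the internal space acts as
\begin{equation}
\Omega\rightarrow-\Omega,\qquad h_{ab}\,dy^ady^b\rightarrow h_{ab}\,dy^ady^b ,
\label{reflection}
\end{equation}
and the volume element is weighted with opposite signs on the two sheets,
\begin{equation}
dV={\rm sgn}(\Omega)\,\Omega^2\sqrt{h}\,\sqrt{-g}\;d^4x\,d^{D-4}y .
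\label{volume}
\end{equation}
In the solution found below, this sign is the one that makes $dV$ differentiable across $\Omega=0$.

Let ${\cal L}$ be any finite sum of contractions, taken with the metric, of the Riemann tensor, scalar fields and their covariant derivatives. The coefficients may be functions of the scalars. Let the scalars depend only on $y$ and be invariant under $\sigma$ up to an internal symmetry of ${\cal L}$. The cosmological term of the reduced action is obtained by setting $g_{\mu\nu}=\eta_{\mu\nu}$ and integrating over $y$. Replace $\Omega$ by $\alpha\Omega$ with $\alpha$ constant. At a point with $\Omega\neq0$ the value of ${\cal L}$ is a polynomial in $\alpha$ and $\alpha^{-1}$. For $\alpha>0$ the replacement is a rescaling of $x^\mu$, so this polynomial is constant. It therefore has the same value at $\alpha=-1$. Together with (\ref{reflection}) this gives ${\cal L}(\sigma y)={\cal L}(y)$, and hence
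\begin{equation}
\int d^{D-4}y\;{\rm sgn}(\Omega)\,\Omega^2\sqrt{h}\;{\cal L}=0
\label{cancel}
\end{equation}
whenever the integral converges absolutely. On the other hand, $R$ depends on $g_{\mu\nu}$ only through the term $R_4/\Omega$. The coefficient of $\sqrt{-g}\,R_4$ in $\int R\,dV$ is thus $\int|\Omega|\sqrt{h}\,d^{D-4}y$, which is positive. So \emph{one reflection, in any $D\geq5$, keeps the Einstein term and cancels the cosmological term at every order in the curvature}.

Eq.~(\ref{cancel}), like the argument of \cite{Erdem2}, concerns the action on a given background. The next step is to obtain a statement that applies to solutions. By a vacuum we mean a metric (\ref{metric}) in which $g_{\mu\nu}$ has constant curvature $\Lambda/3$, so that $\Lambda$ is the 4-dimensional cosmological constant. Put $W=|\Omega|^{1/2}$. On each sheet (\ref{metric}) is a warped product with warping function $W$ and fibre metric ${\rm sgn}(\Omega)g_{\mu\nu}$. The curvature of this fibre is ${\rm sgn}(\Omega)\Lambda/3$. By the standard formulas \cite{ONeill}, the independent nonzero components of the Riemann tensor are those of $h_{ab}$ together with
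\begin{eqnarray}
R_{\mu\nu\rho\kappa}&=&\left(\frac{\Lambda}{3\Omega}-\frac{|\nabla W|^2}{W^2}\right)
(G_{\mu\rho}G_{\nu\kappa}-G_{\mu\kappa}G_{\nu\rho}),\nonumber\\
R_{a\mu b\nu}&=&-\frac{\nabla_a\nabla_bW}{W}\,G_{\mu\nu}.
\label{riemann}
\end{eqnarray}
Here derivatives and norms refer to $h_{ab}$. It follows that
\begin{equation}
{\cal K}\equiv R_{MNPQ}R^{MNPQ}
=24\left(\frac{\Lambda}{3\Omega}-\frac{|\nabla W|^2}{W^2}\right)^2
+16\,\frac{|\nabla\nabla W|^2}{W^2}+|{\rm Riem}(h)|^2 .
\label{kretschmann}
\end{equation}
Since $h_{ab}$ is positive, all three terms are non-negative. Where $\Lambda\Omega<0$ the two contributions inside the bracket have the same sign and cannot cancel. Therefore
\begin{equation}
|\Lambda|\leq\sqrt{\frac{3{\cal K}}{8}}\;|\Omega|
\qquad\mbox{at every point where}\quad\Lambda\Omega<0 .
\label{bound}
\end{equation}
A continuous $\Omega$ that changes sign takes arbitrarily small values of both signs. If $\Lambda\neq0$, then (\ref{bound}) applies on one of the two sheets and ${\cal K}$ is unbounded there. Hence \emph{a vacuum in which $\Omega$ changes sign and ${\cal K}$ is bounded has $\Lambda=0$}.

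Half of this argument is familiar. The warp factor of a regular anti-de Sitter wall does not reach zero \cite{DeWolfe,Karch}, and there are related bounds for warped products of metric spaces \cite{Alexander}. The role of the reversal is to turn the de Sitter case into the anti-de Sitter case on the other sheet. No field equation was used, so the conclusion holds whatever enters the equation for the mean metric, including condensates, graviton loops and non-local Casimir stresses. Only the change of sign was used, so the conclusion also survives when (\ref{reflection}) is not exact. If the metric can be trusted only down to $|\Omega|=\delta$ on the two sheets, with ${\cal K}\leq M_*^4$ there, we still have $|\Lambda|\leq\sqrt{3/8}\,\delta M_*^2$. If (\ref{reflection}) is exact, maximal symmetry can be dropped: then $R(x,y)-R(x,\sigma y)=2R_4(x)/\Omega(y)$, and a bounded $R$ implies $R_4=0$.

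The extra dimensions must stay spacelike. To see this, consider
\begin{equation}
ds^2=\Omega\,g_{\mu\nu}dx^\mu dx^\nu+\frac{d\Omega^2}{4\Omega\,(\Lambda/3+k^2\Omega)} .
\label{example}
\end{equation}
By (\ref{riemann}) this metric has constant curvature $-k^2$ for every $\Lambda$. For $\Lambda\neq0$, however, the extra dimension is timelike on one side of $\Omega=0$. For $k=0$ the whole line element is odd in $\Omega$, so a reversal of the \emph{whole} metric is compatible with bounded curvature and any nonzero $\Lambda$. In five dimensions $\det G=\Omega^4h\det g$, and our assumption $h>0$ just says that $\sqrt{-\det G}$ is real.

It remains to show that a vacuum with these properties exists without tuning. We take the extra dimension to be a circle and use the covariant form of unimodular gravity \cite{Henneaux},
\begin{equation}
S_0=\int dV\left[\frac{M^3}{2}R-\frac{f^2}{2}(\partial\theta)^2-V(\theta)-\lambda\right]+\int\lambda\,dA .
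\label{action}
\end{equation}
Here $\theta$ is a scalar of period $2\pi$ with $V(\pi-\theta)=V(\theta)$, $A$ is a 4-form and $\lambda$ is a multiplier field. The last term contains no metric, so variation of $A$ makes $\lambda$ one constant on the whole circle. We use $\theta$ itself as the coordinate $y$ and write
\begin{equation}
ds^2=\Omega\,\eta_{\mu\nu}dx^\mu dx^\nu+\frac{dy^2}{P(y)^2},\qquad
\partial_z\equiv P\,\partial_y,\qquad
Q\equiv-\frac12\,\partial_z\ln|\Omega| .
\label{ansatz}
\end{equation}
Thus $z$ measures proper distance and $\partial_z\theta=P$. The mixed components of the Einstein tensor are $6Q^2$ along $z$ and $6Q^2-3\partial_zQ$ along $x^\mu$. The Einstein equations take the first order form of \cite{DeWolfe},
\begin{equation}
6M^3Q^2=\frac{f^2}{2}P^2-V-\lambda,\qquad 3M^3\,\partial_yQ=f^2P .
\label{einstein}
\end{equation}
Where $P\neq0$ the scalar equation follows from these by the Bianchi identity.

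Consider first $V=V_0+V_1\cos^2\theta$, with $V_0$ arbitrary and $M,f,V_1$ arbitrary positive numbers. Substitution shows that (\ref{einstein}) is solved by
\begin{eqnarray}
&&P_0=c\cos y,\qquad Q_0=bc\sin y,\qquad \Omega_0={\rm sgn}(\cos y)\,|\cos y|^{2b},
\label{solution}\\
&&b=\frac{f^2}{3M^3},\qquad c^2=\frac{2V_1}{f^2(1+4b)},\qquad
\lambda_0=-V_0-\frac{4b\,V_1}{1+4b},
\label{constants}
\end{eqnarray}
where we take $c>0$. On each sheet this is the sine-Gordon domain wall of \cite{Gremm,Davidson}, a smooth version of the Randall-Sundrum wall \cite{RS}. Here two such walls are joined at their horizons with opposite signs of $\Omega$. The reflection (\ref{reflection}) is $y\rightarrow\pi-y$, accompanied by $\theta\rightarrow\pi-\theta$. The case $b=1/2$ is the simplest:
\begin{equation}
ds^2=\cos y\;\eta_{\mu\nu}dx^\mu dx^\nu+\frac{dy^2}{c^2\cos^2y},\qquad
dV=\frac{\cos y}{c}\,d^4x\,dy .
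\label{cosine}
\end{equation}
The cosine factor that was postulated in \cite{Erdem2} now follows from field equations. Also $\det G=-\cos^2y/c^2$, so the only smooth square roots of $-\det G$ are odd. For general $b$ one may use $\Omega$ as the coordinate near a crossing. Then $dV=-\Omega\,d^4x\,d\Omega/2Q$ is differentiable at $\Omega=0$, whereas its absolute value is not.

Every polynomial curvature invariant of (\ref{ansatz}) is a polynomial in $Q$ and its $z$-derivatives. For (\ref{solution}) all of them are therefore smooth on the circle. For instance
\begin{equation}
R=8bc^2\cos^2y-20b^2c^2\sin^2y .
\end{equation}
No source is hidden at the crossings. To check this, remove a small interval around each of them and vary the action. Take variations of compact support in $x$, whose orthonormal components are bounded together with their $z$-derivatives. Surface terms containing $x$-derivatives integrate to zero. The others are $\Omega^2$ times a bounded quantity and vanish as the intervals shrink. This differs from the self-tuning walls of \cite{Selftuning}, whose singularities need tuned sources \cite{Forste}. The equation of $\lambda$ is $dA=dV$. It has a periodic, Poincar\'e invariant solution because the integral of $dV$ over the circle vanishes. Finally, each sheet contributes
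\begin{equation}
M_{\rm Pl}^2=\frac{M^3}{c}\int_{-\pi/2}^{\pi/2}(\cos y)^{2b-1}dy
=\frac{\sqrt{\pi}\,\Gamma(b)}{\Gamma(b+\frac12)}\,\frac{M^3}{c}
\label{planck}
\end{equation}
to the coefficient of $R_4/2$, which is finite and positive. A change in the bulk vacuum energy $V_0$, or in the barrier $V_1$ that sets the tension of the wall, changes only the constants (\ref{constants}).

The form of the potential is not essential. Let $V$ be smooth, with $V(-\theta)=V(\theta)=V(\pi-\theta)$, $V''(0)<0$, and $V'<0$ on $(0,\pi/2)$. We adapt the overshoot argument of Coleman \cite{Coleman}. The equations
\begin{equation}
f^2(\partial_z^2\theta-4Q\,\partial_z\theta)=V'(\theta),\qquad
3M^3\,\partial_zQ=f^2(\partial_z\theta)^2
\label{ode}
\end{equation}
conserve the quantity $\lambda$ defined by the first of Eqs.~(\ref{einstein}). Start at $z=0$ with $\theta=Q=0$ and $\partial_z\theta=p>0$. As long as $\theta$ increases within $(0,\pi/2)$, Eqs.~(\ref{einstein}) bound $dQ/d\theta$ by a linear function of $Q$, so $Q$ and $\partial_z\theta$ stay bounded. It may happen that $\theta$ stops before $\pi/2$; there $\partial_z^2\theta<0$. It may instead reach $\pi/2$ at finite $z$; there $\partial_z\theta>0$, since otherwise uniqueness would give $\theta\equiv\pi/2$. These two outcomes therefore define disjoint open sets of $p$. The first contains all small $p$, because $\theta/p$ tends on bounded intervals to a solution of the oscillator equation $f^2\partial_z^2\chi=V''(0)\chi$. The second contains all large $p$, because $f^2(\partial_z\theta)^2\geq f^2p^2-2V(0)+2V(\theta)$.

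Since the half line is connected, some $p$ belongs to neither set. For this $p$ the field increases to a limit $\theta_\infty\in(0,\pi/2]$ as $z\rightarrow\infty$, and $Q$ increases to a finite positive limit. Conservation of $\lambda$ shows that $\partial_z\theta$ has a limit, which must be zero. Then (\ref{ode}) requires $V'(\theta_\infty)=0$, so $\theta_\infty=\pi/2$. Extending $\theta$ and $Q$ as odd functions of $z$ gives one sheet, on which ${\cal K}$ is bounded and $\Omega$ decays exponentially at both ends. Its image under the reflection solves the equations with the same $\lambda$ and gives the other sheet. So \emph{the reversing vacuum exists, with finite $M_{\rm Pl}$, for every potential in this class and all $M$ and $f$}.

We now include corrections with any number of derivatives. Ordinary matter is supposed to live on the wall with $\Omega>0$ \cite{Rubakov}. Its vacuum energy need not have a counterpart on the other wall, so we allow the corrections to break the reflection symmetry. We take
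\begin{equation}
S=S_0+\int dV\Big[\sum_{n\geq1}\epsilon^n{\cal L}_n-\tilde\lambda\,u(\theta)\Big]+\int\tilde\lambda\,d\tilde A .
\label{full}
\end{equation}
Each ${\cal L}_n$ is a finite sum of contractions of the Riemann tensor, $\nabla\theta$ and their covariant derivatives. The coefficients are arbitrary smooth functions of $\theta$, $\lambda$ and $\tilde\lambda$, periodic in $\theta$. We require invariance under $\theta\rightarrow\pi-\theta$ only for $\theta\in U$, where $U$ consists of two small intervals centred at $\pm\pi/2$. The function $u\geq0$ is smooth and not identically zero. It vanishes on $U$ and wherever $\cos\theta\geq0$. The second 4-form $\tilde A$ makes $\tilde\lambda$ a constant. The equations of $\lambda$ and $\tilde\lambda$ only prescribe $dA$ and $d\tilde A$, and they can always be integrated with potentials linear in $x^0$.

Call a smooth function on the circle even or odd if it has that parity under $y\rightarrow\pi-y$ \emph{within $U$}. We look for an odd $P$ and an even $Q$. Then $\partial_z$ preserves parity. On the metric (\ref{ansatz}) the stress tensor of $\sum\epsilon^n{\cal L}_n$ has two independent mixed components, $t_\perp$ along $z$ and $t_\parallel$ along $x^\mu$. By the scaling argument that led to (\ref{cancel}), they involve neither $\Omega$ itself nor its sign. At each order they are polynomials in $Q$, $\partial_z^lQ$ and $\partial_z^l\theta$ with $l\geq1$, with coefficients smooth in $\theta$. They are even because of the invariance assumed in $U$.

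If $\theta$ and $Q$ are constant, the space has constant curvature and $t_\perp=t_\parallel$. Every term of $t_\perp-t_\parallel$ therefore contains a $z$-derivative, and so an explicit factor of $P$. We may write $t_\perp-t_\parallel=Pj$, where $j$ is odd and is, at each order, a polynomial in $P$, $Q$ and their $y$-derivatives with smooth coefficients. The full Einstein equations are
\begin{equation}
6M^3Q^2=\frac{f^2}{2}P^2-V-\lambda-\tilde\lambda u+t_\perp,\qquad
3M^3\,\partial_yQ=f^2P+j .
\label{corrected}
\end{equation}
Expand $P$, $Q$, $\lambda$ and $\tilde\lambda$ in powers of $\epsilon$ about (\ref{solution}) and (\ref{constants}), with $\tilde\lambda_0=0$. Suppose that the coefficients below order $n$ have been found, smooth and of the required parity. At order $n$,
\begin{equation}
12M^3Q_0Q_n=f^2P_0P_n-\lambda_n-\tilde\lambda_nu+t_n,\qquad
3M^3\,\partial_yQ_n=f^2P_n+j_n .
\label{ordern}
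\end{equation}
Here $t_n$ and $j_n$ are the coefficients of $\epsilon^n$ in $t_\perp$ and $j$. They involve only lower orders, since $t_\perp$ and $j$ carry an explicit factor of $\epsilon$. Eliminate $P_n$ and define the known even function $r_n=t_n-P_0j_n$. The result is
\begin{equation}
\partial_y\left(|\cos y|^{4b}Q_n\right)
=\frac{|\cos y|^{4b}}{3M^3c\,\cos y}\,\left(\lambda_n+\tilde\lambda_nu-r_n\right).
\label{linear}
\end{equation}
For $Q_n$ to be bounded, the right hand side must integrate to zero over each sheet. Let $\langle\;\rangle_\pm$ denote the average over $\pm\cos y>0$ with the integrable weight $|\cos y|^{4b-1}$. Since $\langle u\rangle_+=0$ and $\langle u\rangle_->0$, the two conditions have the unique solution
\begin{equation}
\lambda_n=\langle r_n\rangle_+,\qquad
\tilde\lambda_n=\frac{\langle r_n\rangle_--\langle r_n\rangle_+}{\langle u\rangle_-} .
\label{multipliers}
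\end{equation}
We then define $Q_n$ by integrating (\ref{linear}) from either end of each sheet. No constant can be added, because the homogeneous solution $|\cos y|^{-4b}$ is unbounded.

It remains to check that $Q_n$ is smooth at a crossing $y_0=\pm\pi/2$. With $\xi=y-y_0$, the right hand side of (\ref{linear}) has the form ${\rm sgn}(\xi)|\xi|^{4b-1}F(\xi)$ in $U$, where $F$ is smooth and even. On both sides of the crossing we therefore have
\begin{equation}
Q_n=\left(\frac{\xi}{\sin\xi}\right)^{4b}\int_0^1v^{4b-1}F(v\xi)\,dv ,
\label{smooth}
\end{equation}
which is smooth and even. The second of Eqs.~(\ref{ordern}) now gives a smooth odd $P_n$, and the induction is complete. The scalar equation holds order by order by the Bianchi identity.

Truncate these series at any order and take $\epsilon$ small. An odd function vanishes at $y=\pm\pi/2$, so $P/\cos y=c+O(\epsilon)$ is smooth and positive. Also $Q(\pm\pi/2)=\pm bc+O(\epsilon)$. Integration of $\partial_y\ln|\Omega|=-2Q/P$ gives $|\Omega|\sim|\xi|^{2b+O(\epsilon)}$ at each crossing. With ${\rm sgn}\,\Omega={\rm sgn}\cos y$, the function $\Omega$ is continuous and changes sign. The curvature invariants are bounded, the surface terms vanish as before, and the field equations hold uniformly up to the next power of $\epsilon$. So \emph{the flat reversing vacuum persists to all orders in $\epsilon$, for arbitrary values of the coefficients in the ${\cal L}_n$}. If these respect the reflection on the whole circle, the same induction gives $\langle r_n\rangle_+=\langle r_n\rangle_-$. Then $\tilde\lambda=0$, and the second 4-form can be omitted.

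One may suspect that $\Lambda$ was excluded only because the whole configuration was taken to be maximally symmetric. For thin walls of equal tension $T$ in Einstein gravity we can test this on spatially flat cosmologies, using the moving wall description of \cite{Kraus}. Label the sheets by $s=\pm1$ and write $\Omega=sa^2$. We take the bulk metric
\begin{equation}
ds^2=s\,a^2(-dt^2+d\vec x^{\,2})+\frac{da^2}{k^2a^2},
\end{equation}
omitting a Schwarzschild term since it would make ${\cal K}$ diverge at $a=0$. The constant $k$ is fixed by $\lambda$ and is common to the two sheets. Each sheet consists of two copies of a region $a<a_s(\tau)$, glued along a wall with induced metric $s(-d\tau^2+a_s^2d\vec x^{\,2})$ and spacelike unit normal $n$. Decomposing the gradient of $\ln a$ gives $k^2=(n\cdot\partial\ln a)^2-sH_s^2$, where $H_s=d\ln a_s/d\tau$. The junction condition is $|n\cdot\partial\ln a|=|T+\rho_s|/6M^3$, where $-\rho_s$ is the mixed $\tau\tau$ component of the matter stress tensor. Hence
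\begin{equation}
s\,H_s^2=\frac{\Lambda}{3}+\frac{T\rho_s}{18M^6}+\frac{\rho_s^2}{36M^6},\qquad
\frac{\Lambda}{3}\equiv\frac{T^2}{36M^6}-k^2 .
\label{friedmann}
\end{equation}
Suppose that on each wall matter is absent or eventually dilutes away. The equation with $s=+1$ then requires $\Lambda\geq0$, and the equation with $s=-1$ requires $\Lambda\leq0$. So again $\Lambda=0$. With the second wall empty and static, our wall obeys the usual brane Friedmann equation with no cosmological term. Unlike (\ref{bound}), this argument needs the two tensions to be equal.

We can now compare this scheme with the antipodal symmetry of Linde \cite{Linde} and its variant \cite{Kaplan}. Those models also contain two sectors that enter the action with opposite signs, and (\ref{cancel}) is a cancellation of the same kind. There, however, the two sectors must have equal vacuum energies, and any mismatch is a cosmological constant. In the vacua considered here a mismatch between the walls cannot produce $\Lambda$, because of (\ref{bound}), and it is absorbed according to (\ref{multipliers}). No ghost copy of the standard model is needed. There is no conflict with the no-go argument of \cite{Weinberg}, since $\lambda$ and $\tilde\lambda$ are not fields that relax. They are constants of integration, fixed by the requirement that the metric reverse with bounded curvature. That requirement is the postulate of the scheme. If it is dropped, other values of $\lambda$ and curved walls are allowed.

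In this paper we have realized metric reversal by a single reflection that keeps the extra dimensions spacelike. The cosmological term cancels at every order in the curvature, and every reversing vacuum of bounded curvature is flat. Such a vacuum exists in five dimensions with no tuning of couplings and a finite Newton constant. These results have different ranges of validity. Flatness holds for any dynamics. Existence was proved exactly for the two-derivative theory and as a formal series for local corrections, and it was not proved for non-local ones. Regularity here means bounded curvature invariants and absence of surface sources; as in \cite{RS}, some geodesics reach $\Omega=0$ at finite affine parameter. On the sheet $\Omega>0$ the tensor modes of (\ref{solution}) consist of a normalizable graviton and a continuum of non-negative squared mass \cite{DeWolfe,Gremm}. The other sheet has more than one time direction, as do the reversed regions of \cite{Erdem2}, and there the squared masses have the opposite sign. It lies at infinite proper distance along $z$, but we have not shown that it is harmless in the interacting quantum theory. That question, and the origin of the observed acceleration, remain open.

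\end{document}
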